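\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\epsilon}

\title{A martingale proof of the dimension transformation formula for SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Gwynne, Holden and Miller for the Hausdorff dimension of the image of a deterministic boundary set under the inverse Loewner map of a chordal, radial or whole-plane SLE$_\kappa$, $\kappa\neq4$. The original proof passes through Liouville quantum gravity and two KPZ formulas. Ours uses one family of martingales for the reverse Loewner flow. Koebe's one-quarter theorem gives a deterministic bound on their covariations, and both halves of the formula follow from this bound by the moment method.
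\end{abstract}

\section{Introduction}

\subsection{Overview}

Let $\eta$ be a Schramm--Loewner evolution (SLE$_\kappa$) and let $f_t$ be its centered Loewner map at time $t$. The map $f_t^{-1}$ sends part of the boundary onto the curve, and it is very rough there. This roughness has been measured by H\"older exponents~\cite{rs}, by the dimension of the curve~\cite{beffara} and by the multifractal spectrum~\cite{gms}. Gwynne, Holden and Miller~\cite{ghm} showed that if a deterministic set $Y$ is sent into the curve, then the Hausdorff dimension of $f_t^{-1}(Y)$ is an explicit function of the dimension of $Y$.

Their proof computes a quantum dimension of $Y$ in two ways. It rests on the couplings of SLE with the Gaussian free field and the quantum length of SLE~\cite{zipper,qle}, on imaginary geometry~\cite{ig4}, on the mating of trees theorem~\cite{dms}, and on the KPZ formulas of~\cite{rv} and~\cite{ghm-kpz}. Powell and Sep\'ulveda~\cite{ps} have since given an elementary treatment of one of these ingredients, the quantum length for $\kappa\le4$. We know of no other proof of the formula itself.

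The proof given here needs none of these results. It uses stochastic calculus, Koebe's theorems, Frostman's lemma, and the existence of the SLE curve, which is already needed to state the formula. The simple, self-touching and space-filling phases are treated together.

Here is the idea. To each dyadic interval $I$ we attach a martingale $m_I$ of the reverse Loewner flow. A suitable exponential of $m_I$ has a known mean, and is comparable to a power of the size of the image of $I$. The covariation of two differences $m_J-m_I$ and $m_{J'}-m_I$ is the logarithm of a cross-ratio, and Koebe's theorem bounds this cross-ratio by a constant (Lemma~\ref{lem-bracket}). As a result the exponentials obey the same moment bounds as the weights of a multiplicative cascade. These bounds do not depend on time or scale, which lets us pass from positive probability to probability one.

Several ingredients are borrowed. In the chordal case the martingales, their covariations and their exponentials appear in work of Sheffield~\cite{zipper} and Duplantier--Sheffield~\cite{ds}; see~\cite{qle} for the radial case and~\cite{rs} for earlier one-point martingales. The moment argument follows Benjamini and Schramm's proof of the KPZ formula for cascades~\cite{bs}, with Lemma~\ref{lem-bracket} in place of independence. Our covering lemma is in the spirit of those of Carleson~\cite{carleson} and Makarov~\cite{makarov}. The reverse flow was used earlier, with different correlation estimates, in Lawler's computation of the dimension of SLE~\cite{lawler-dim}.

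\subsection{Main result}

Let
\begin{equation}\label{eq-Phi}
\Phi_\kappa(d):=\frac1{32\kappa}\Big(4+\kappa-\sqrt{(4+\kappa)^2-16\kappa d}\Big)\Big(12+3\kappa+\sqrt{(4+\kappa)^2-16\kappa d}\Big).
\end{equation}
The following is the main theorem of~\cite{ghm} (Theorem~1.1 there), together with an upper bound which holds unconditionally.

\begin{thm}\label{thm-main}
Fix $\kappa\in(0,\infty)\setminus\{4\}$ and $t>0$. Let $\eta$ be an SLE$_\kappa$ in its capacity parameterization, either chordal in $\HH$ from $0$ to $\infty$, radial in $\DD$ from $1$ to $0$, or whole-plane from $0$ to $\infty$. Write $\eta_t$ for its range up to time $t$ and $f_t$ for its centered Loewner map. Let $Y$ be a deterministic Borel subset of $\R$ in the chordal case, and of $\partial\DD$ otherwise. Then a.s.
\[
\dimH f_t^{-1}(Y)\le\Phi_\kappa(\dimH Y),
\]
with equality on the event $\{f_t^{-1}(Y)\subset\eta_t\}$.
\end{thm}

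\begin{remark}\label{rem-q}
We will use~\eqref{eq-Phi} in parametric form. Put
\[
\psi(q):=\Big(1+\frac\kappa4\Big)q-\frac\kappa4q^2,\qquad q_c:=\frac{4+\kappa}{2\kappa}.
\]
Then $\psi$ increases on $[0,q_c]$, and for $q$ in this interval
\begin{equation}\label{eq-param}
\Phi_\kappa(\psi(q))=\Big(1+\frac\kappa4\Big)q-\frac\kappa8q^2,\qquad\qquad \psi(q_c)=1+\frac{(4-\kappa)^2}{16\kappa}.
\end{equation}
The hypothesis $\kappa\ne4$ is used only to ensure that $\psi(q_c)>1$.
\end{remark}

\begin{remark}
In~\cite{ghm} the event is written $\{f_t^{-1}(Y)\subset\eta\}$. For $\kappa\ge8$ the complete curve fills the closed domain, so $\eta$ must be read as $\eta_t$. For $\kappa<8$ our proof covers either reading. Indeed, it applies the hypothesis only to finitely many deterministic points of $Y$ at a time, and SLE$_\kappa$ a.s.\ misses a given boundary point other than its endpoints. The paper~\cite{ghm} also contains a variant of the theorem for complementary components of SLE$_\kappa(\rho)$ curves, which we neither use nor reprove.
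\end{remark}

\subsection{SLE background}\label{sec-background}

We recall the reverse Loewner flow, in coordinates which allow us to treat the chordal and radial cases at once. See~\cite{lawler-book} for general background. Let $B$ be a standard Brownian motion with completed filtration $(\cF_t)$, and let $a\in\{0,1\}$. For $z\in\HH$ let $F_t(z)=Z_t$ solve the Stratonovich equation
\begin{equation}\label{eq-flow}
\dd Z_t=-(1+aZ_t^2)\Big(\frac{2}{Z_t}\,\dd t+\sqrt\kappa\circ\dd B_t\Big),\qquad Z_0=z .
\end{equation}
For $a=0$ this is the centered reverse chordal Loewner equation. For $a=1$, the substitution $Z=\tan\theta$ gives
\begin{equation}\label{eq-theta}
\dd\theta_t=-2\cot\theta_t\,\dd t-\sqrt\kappa\,\dd B_t,
\end{equation}
which says that $e^{2i\theta}$ solves the centered reverse radial equation at speed $4$. By reversing the driving function in time we may therefore arrange, for any one fixed $t$, that
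\begin{equation}\label{eq-reverse}
F_t=f_t^{-1}\quad\text{(chordal, $a=0$)},\qquad F_{t/4}=\chi\circ f_t^{-1}\circ\chi^{-1}\quad\text{(radial, $a=1$)},
\end{equation}
where $\chi(\zeta)=i(1-\zeta)/(1+\zeta)$. M\"obius maps preserve dimension, so it suffices to study $F$.

Each $F_t$ is a conformal map from $\HH$ into $\HH$, and it fixes $i$ when $a=1$. If $S$ is a finite stopping time, then $F_{S+t}=\widetilde F_t\circ F_S$, where $\widetilde F$ is a copy of $F$ independent of $\cF_S$. SLE is generated by a continuous curve (\cite{rs}, and~\cite{lsw} for $\kappa=8$). Hence for fixed $t$ the map $F_t$ a.s.\ extends continuously to the closure of $\HH$ in the Riemann sphere.

For $x\in\R\setminus\{0\}$, let $T_x$ be the time at which the solution started from $x$ hits $0$. (When $a=1$ this solution moves on $\R\cup\{\infty\}$, and $T_x$ is the exit time of $\theta$ from $(0,\pi)$.) We note three elementary facts.
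\begin{enumerate}[(T1)]
\item $T_x<\infty$ a.s., because the drift points toward $0$, or in~\eqref{eq-theta} toward the nearer endpoint.
\item For each $t$, at most two points $x$ have $T_x=t$. This is because the gap between two positive solutions, two negative solutions, or two solutions of~\eqref{eq-theta} in $(0,\pi)$, increases with time.
\item If $t<T_x$, then $F_t$ extends conformally to a neighborhood of $x$ and preserves $\R\cup\{\infty\}$ there. In particular $F_t(x)$ is not on the curve drawn by time $t$.
\end{enumerate}
We also need to know that after time $T_x$ the point is in the interior. The first half of the proof below is a known deterministic fact (see~\cite{ig1}), included for completeness.

\begin{lem}\label{lem-inside}
Fix $x\in\R\setminus\{0\}$. Almost surely, for every $t>T_x$, the map $F_t$ extends continuously to a neighborhood of $x$ in $\overline\HH$ and $F_t(x)\in\HH$.
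\end{lem}

\begin{proof}
We first check that a chordal or radial Loewner curve $\eta$ spends zero time on the boundary. Let $h(z)=\im z$ in the chordal case and $h(z)=-\log|z|$ in the radial case. Fix $t$ and start a planar Brownian motion from a point $w$ outside the time $t$ hull, with $w=0$ in the radial case. Let $\xi_s$ be the point where it first hits $\eta_s$ or the boundary. Then $A(s):=\EE h(\xi_s)$ equals $\im w-\im f_s(w)$, respectively $s$, so $A'\ge c>0$ on $[0,t]$. Write
\[
A(s)=\EE\big[h(\xi_s)\wedge\ep\big]+\EE\big[(h(\xi_s)-\ep)^+\big].
\]
The first term lies in $[0,\ep]$, and is nondecreasing in $s$ since $h\wedge\ep$ is superharmonic. The second is nonincreasing on any time interval during which $h(\eta)<\ep$, since $\xi_s$ can only change by moving to a newly drawn point. So these intervals have total length at most $\ep/c$. Now let $\ep\to0$.

By Fubini's theorem and~\eqref{eq-reverse}, $F_u(0)\in\HH$ a.s.\ for almost every $u>0$. Fix such a $u$, and let $S_n<T_x$ be the first time that $|F_s(x)|\le1/n$. By the strong Markov property and the continuity of $F_u$, the conclusion of the lemma holds at time $S_n+u$ with probability tending to $1$. Once it holds, it holds at all later times. So it a.s.\ holds for all $t\ge T_x+u$, and $u$ can be taken arbitrarily small.
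\end{proof}

\section{Proofs}

\subsection{Martingales indexed by dyadic intervals}\label{sec-mart}

This subsection contains all of the estimates for the flow. The letters $I,J,J',K,R$ denote closed dyadic intervals. Let $x_I$ be the midpoint of $I$, and put
\[
z_I:=x_I+i|I|,\qquad Z_I:=F_t(z_I),\qquad D_I:=|I|\,|F_t'(z_I)|,\qquad \ell(I,J):=|I|+|J|+|x_I-x_J| .
\]
If $I\ne J$ then $|z_I-z_J|\ge|I|/2$. So Koebe's one-quarter and distortion theorems give, with a universal $C$,
\begin{align}
|Z_I-Z_J|&\ge D_I/8&&\text{if }I\neq J,\label{eq-K1}\\
|Z_I-Z_J|&\le C\min(D_I,D_J)&&\text{if $J$ is one of the two halves of $I$}.\label{eq-K2}
\end{align}
Our martingales are
\[
m_I(t):=-\sqrt\kappa\int_0^t\re\frac1{F_s(z_I)}\,\dd B_s .
\]

\begin{lem}\label{lem-bracket}
There is a deterministic $C=C(\kappa)$ such that for all $I,J,J'$ and all $t\ge0$,
\[
\langle m_J-m_I,\,m_{J'}-m_I\rangle_t\le\frac\kappa2\log\frac{\ell(J,I)\,\ell(J',I)}{\ell(J,J')\,|I|}+C .
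\]
\end{lem}

\begin{proof}
If $Z$ and $W$ are distinct solutions of~\eqref{eq-flow}, in either half-plane, then subtracting their equations gives
\begin{equation}\label{eq-diff}
\dd\log(Z-W)=\Big(\frac2{ZW}-2a\Big)\dd t-a\sqrt\kappa\,(Z+W)\circ\dd B .
\end{equation}
The process $\log F_t'(z)$ satisfies the same equation with $W=Z=F_t(z)$. Define
\[
\delta(I,J):=\begin{cases}|Z_I-Z_J|,&I\neq J,\\ D_I,&I=J,\end{cases}\qquad
\bar\delta(I,J):=|Z_I-\overline{Z_J}|,\qquad\rho:=\delta\,\bar\delta .
\]
The conjugate of a solution is a solution, so for all $I,J$, equal or not,
\[
\dd\log\rho(I,J)=4\re\frac1{Z_I}\re\frac1{Z_J}\,\dd t-4a\,\dd t-2a\sqrt\kappa\,\re(Z_I+Z_J)\circ\dd B .
\]
The terms containing $a$ cancel when we form a cross-ratio, and we obtain
\begin{equation}\label{eq-bracket}
\langle m_J-m_I,\,m_{J'}-m_I\rangle_t=\frac\kappa4\log\frac{\Gamma_t}{\Gamma_0},\qquad\text{where}\quad
\Gamma_t:=\frac{\rho(J,J')\,\rho(I,I)}{\rho(J,I)\,\rho(J',I)} .
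\end{equation}
By~\eqref{eq-K1} and the triangle inequality, each of $\sigma=\delta$ and $\sigma=\bar\delta$ satisfies
\begin{equation}\label{eq-sigma}
\sigma(I,I)\le8\min\{\sigma(J,I),\sigma(J',I)\},\qquad\sigma(J,J')\le8\big(\sigma(J,I)+\sigma(J',I)\big).
\end{equation}
Multiplying these gives $\sigma(J,J')\sigma(I,I)\le128\,\sigma(J,I)\sigma(J',I)$. Hence $\Gamma_t\le128^2$. At time $0$, both $\delta$ and $\bar\delta$ are within universal constant factors of $\ell$. This gives the required lower bound for $\Gamma_0$.
\end{proof}

Fix $d\in(0,\psi(q_c))$ and let $q\in(0,q_c)$ solve $\psi(q)=d$. Set
\[
\Phi:=\Phi_\kappa(d),\qquad p:=q_c/q>1,\qquad\alpha:=\tfrac12(\psi(q_c)-1)>0 .
\]
Fix also a time $t$ and a dyadic interval $R$, which we call the root. Write $\cE(M)=\exp(M_t-\frac12\langle M\rangle_t)$. For $I\subset R$ define
\[
\|I\|:=\frac{|I|}{|R|},\qquad X_I:=\|I\|^d\,\cE\big(q(m_I-m_R)\big),\qquad X_I^*:=\sup_{J\subset I}X_J .
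\]
Note that $X_R=1$. If $|J|=|J'|$, let $I(J,J')$ be the largest dyadic interval which contains $J$ and has length at most $|J|+|x_J-x_{J'}|$. Any dyadic interval containing both $J$ and $J'$ contains $I(J,J')$.

\begin{lem}\label{lem-moments}
The following hold for all subintervals of $R$, with $C$ depending only on $\kappa$ and $d$, and not on $t$ or $R$.
\begin{enumerate}[(a)]
\item $\EE X_I=\|I\|^d$.
\item $\EE X_I^*\le C\|I\|^d$, and $\EE\sum_{I\subset R}\|I\|^{-\alpha}X_I^p\le C$.
\item If $|J|=|J'|$ and $I=I(J,J')$, then $\EE[X_JX_{J'}/X_I]\le C\|J\|^d\|J'\|^d\|I\|^{-d}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $J\subset I$, Lemma~\ref{lem-bracket} gives $\langle m_J-m_I\rangle_t\le\frac\kappa2\log(|I|/|J|)+C$. In particular $\langle m_I-m_R\rangle_t$ is bounded, and (a) follows from Novikov's criterion. For the rest we use $\EE\,\cE(M)\le1$ and the identities
\begin{align*}
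\cE(M)^p\,\cE(N)^{1-p}&=\cE\big(pM+(1-p)N\big)\,e^{\frac12p(p-1)\langle M-N\rangle_t},\\
\cE(M)\,\cE(M')/\cE(N)&=\cE(M+M'-N)\,e^{\langle M-N,\,M'-N\rangle_t},
\end{align*}
which hold for continuous martingales started from $0$.

Since $pd-\frac\kappa4p(p-1)q^2=\psi(pq)=1+2\alpha$, the first identity gives
\[
\EE\big[X_J^pX_I^{1-p}\big]\le C\|I\|^d\,(|J|/|I|)^{1+2\alpha},\qquad J\subset I .
\]
There are $2^n$ intervals $J\subset I$ with $|J|=2^{-n}|I|$, and $X_I^*\le(X_I^*)^pX_I^{1-p}\le\sum_{J\subset I}X_J^pX_I^{1-p}$. This proves the first bound in (b). The second is obtained by taking $I=R$.

In (c) we have $\ell(J,J')\ge|I|$ and $\ell(J,I),\ell(J',I)\le4|I|$. So the covariation in Lemma~\ref{lem-bracket} is at most a constant, and the second identity applies.
\end{proof}

Next we identify $X_I$ geometrically. Let $Q_R:=\{x+iy:x\in R,\ 0\le y\le|R|\}$. We say that $R$ is \emph{regular} if $|R|\le1/2$, $0\notin R$, and the compact set $F_t(Q_R)$ contains neither $0$ nor $\infty$.

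\begin{lem}\label{lem-compare}
Almost surely, if $R$ is regular, there is a random $C<\infty$ such that for all $I\subset R$,
\[
D_I^\Phi\le CX_I\qquad\text{and}\qquad D_I\le C|I|^{\alpha/(p\Phi)} .
\]
If moreover $F_t(Q_R)\subset\HH$, then also $X_I\le CD_I^\Phi$.
\end{lem}

\begin{proof}
Let $Z=F_t(z)$ with $z\ne i$. From~\eqref{eq-flow} and~\eqref{eq-diff},
\begin{align*}
\dd\log Z&=-(2Z^{-2}+2a)\,\dd t-\sqrt\kappa\,(Z^{-1}+aZ)\circ\dd B,\\
\dd\log F_t'(z)&=(2Z^{-2}-2a)\,\dd t-2a\sqrt\kappa\,Z\circ\dd B,\\
\dd\log(1+aZ^2)&=-4a\,\dd t-2a\sqrt\kappa\,Z\circ\dd B .
\end{align*}
Since $Z^{-1}\circ\dd B=Z^{-1}\dd B+\frac{\sqrt\kappa}2(Z^{-2}+a)\,\dd t$, these combine to give
\[
\dd\Big[\log Z+\Big(1+\frac\kappa4\Big)\log F_t'(z)-\frac{6+\kappa}4\log(1+aZ^2)\Big]=-\frac{\sqrt\kappa}Z\,\dd B+2a\,\dd t .
\]
Suppose $R$ is regular, and write $O(1)$ for random quantities which are bounded uniformly in $I\subset R$. The sets $Q_R$ and $F_t(Q_R)$ are compact and avoid $0$ and $\infty$. When $a=1$ they also avoid $i$, because $F_t(i)=i$. Taking real parts, we get
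\[
m_I(t)=\Big(1+\frac\kappa4\Big)\log\frac{D_I}{|I|}+O(1).
\]
The quantity $\rho(I,R)$ is bounded above, and by~\eqref{eq-sigma} it is bounded below. The same holds at time $0$. So~\eqref{eq-bracket} gives
\[
\langle m_I-m_R\rangle_t=\frac\kappa4\log\frac{D_I\,\im Z_I}{|I|^2}+O(1).
\]
Insert these into the definition of $X_I$. The powers of $|I|$ cancel because $d=\psi(q)$, and by~\eqref{eq-param} what remains is
\[
\log X_I=\Phi\log D_I-\frac{\kappa q^2}8\log\im Z_I+O(1).
\]
Now $\im Z_I$ is bounded above, and it is bounded below if $F_t(Q_R)\subset\HH$. This proves both comparisons. The remaining bound follows since $\sup_I\|I\|^{-\alpha}X_I^p<\infty$ a.s.\ by Lemma~\ref{lem-moments}(b).
\end{proof}

\subsection{A covering lemma for conformal maps}

The next lemma is deterministic. It says that the dimension of an image set can be read from the numbers $D_I^*:=\sup_{J\subset I}D_J$.

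\begin{lem}\label{lem-cover}
Suppose that $F=F_t$ is conformal on $\HH$, finite and continuous on $Q_R$, and that $D_I\le C|I|^\beta$ for some $\beta>0$ and all $I\subset R$. Let $E\subset R$ and $s>0$. We consider covers of $E$ by dyadic subintervals of $R$.
\begin{enumerate}[(i)]
\item If there are covers with $\sum(D_I^*)^s$ arbitrarily small, then $\dimH F(E)\le s$.
\item If $E$ is compact and $\dimH F(E)<s$, then there are finite covers with $\sum(D_I^*)^s$ arbitrarily small.
\end{enumerate}
\end{lem}

\begin{proof}
Constants here may depend on $F$ and $R$. Put $L(r):=\log(2+1/r)$. Suppose that $D_I^*\le r$ and $x\in I$. Summing~\eqref{eq-K2} along dyadic intervals which shrink to $x$ gives
\begin{equation}\label{eq-diam}
|F(x)-Z_I|\le C\sum_{n\ge0}\min(r,2^{-n\beta})\le CrL(r).
\end{equation}
Hence $(\operatorname{diam}F(I))^{s'}\le C(D_I^*)^s$ for each fixed $s'>s$, which proves (i).

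For (ii), let $V$ be a disk of radius $r<D_R$. The maximal intervals $I\subset R$ with $D_I^*\le r$ form a finite cover of $R$. We claim that at most $CL(r)^3$ of them have $F(I)\cap V\neq\emptyset$.

Let $I$ be such an interval and let $\hat I\subset R$ be its parent. Choose a largest $J\subset\hat I$ with $D_J>r$, which exists by the maximality of $I$. Since $r<C|J|^\beta$, the interval $J$ has at most $CL(r)$ ancestors in $R$. Those contained in $\hat I$, other than $J$ itself, have $D\le r$. So~\eqref{eq-K2} gives $|Z_J-Z_I|\le CrL(r)$, and by~\eqref{eq-diam} the point $Z_J$ is within distance $CrL(r)$ of $V$. By~\eqref{eq-K1}, the points $Z_J$ with $D_J>r$ are $r/8$-separated. There are thus at most $CL(r)^2$ possibilities for $J$. Given $J$, there are at most $CL(r)$ possibilities for $I$. This proves the claim.

Now take $\dimH F(E)<s'<s$, and cover the compact set $F(E)$ by finitely many open disks whose radii have $\sum r_k^{s'}$ small. The claim yields a finite cover of $E$ with $\sum(D_I^*)^s\le C\sum L(r_k)^3r_k^s\le C\sum r_k^{s'}$.
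\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

We prove the two bounds for the flow $F$, and then return to SLE. The upper bound is a first moment estimate.

\begin{lem}\label{lem-upper}
For each $t>0$ and each deterministic $Y\subset\R\cup\{\infty\}$, a.s.\ $\dimH F_t(Y)\le\Phi_\kappa(\dimH Y)$.
\end{lem}

\begin{proof}
Let $\dimH Y<d<\psi(q_c)$ and fix a root $R$. Choose deterministic dyadic covers of $Y\cap R$ along which $\sum\|I\|^d\to0$. By Lemma~\ref{lem-moments}(b) and Fatou's lemma, a.s.\ $\liminf\sum X_I^*=0$ along these covers. If $R$ is regular, Lemmas~\ref{lem-compare} and~\ref{lem-cover}(i) then give $\dimH F_t(Y\cap R)\le\Phi_\kappa(d)$. By continuity, every real $x\ne0$ with $F_t(x)\notin\{0,\infty\}$ lies in a regular interval. So the images of the countably many regular intervals cover all but at most four points of $F_t(Y)$. Let $d\downarrow\dimH Y$.
\end{proof}

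We state the lower bound locally. Fix $0<d<d'<1$. Call a pair $(\mu,x)$ \emph{admissible} if $\mu$ is a measure on $\R$ with compact support $E$, $\sup_I\mu(I)/|I|^{d'}<\infty$, and $x\in E\setminus\{0\}$. Such a measure has no atoms. For $t>T_x$ set
\[
\Delta(\mu,x):=\lim_{r\to0}\dimH F_t\big(E\cap[x-r,x+r]\big).
\]
This does not depend on $t>T_x$. Indeed, by Lemma~\ref{lem-inside} the image lies in $\HH$ for small $r$, and the later flow is conformal in $\HH$.

\begin{lem}\label{lem-lower}
If $(\mu,x)$ is admissible, then a.s.\ $\Delta(\mu,x)\ge\Phi_\kappa(d)$.
\end{lem}

\begin{proof}
The constants $c,C>0$ in this proof depend only on $\kappa$, $d$ and $d'$.

\emph{Step 1: a second moment bound.} Fix $t$ and a root $R$ such that $\mu(R)>0$ and
\begin{equation}\label{eq-frostman}
\mu(I)\le2\|I\|^{d'}\mu(R)\qquad\text{for all }I\subset R .
\end{equation}
Normalize $\mu$ so that $\mu(R)=1$. Let $H_n$ be the minimum of $\sum X_K^*$ over all covers of $E\cap R$ by non-overlapping intervals $K\subset R$ with $\|K\|\ge2^{-n}$. Then $H_n$ decreases to the infimum $H(R)$ of $\sum X_K^*$ over all finite dyadic covers. We claim that
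\begin{equation}\label{eq-positive}
\PP[H(R)>0]\ge c .
\end{equation}
Let $J$ and $J'$ run over the subintervals of $R$ with $\|J\|=\|J'\|=2^{-n}$, and put
\[
\nu_J:=\frac{\mu(J)X_J}{\|J\|^d},\qquad S_n:=\sum_J\nu_J,\qquad U_n:=\sum_{J,J'}\frac{\nu_J\,\nu_{J'}}{X_{I(J,J')}} .
\]
By Lemma~\ref{lem-moments}(a), $\EE S_n=1$. Given $J$ and $k\le n$, the intervals $J'$ with $\|I(J,J')\|=2^{-k}$ lie in five dyadic intervals of length $2^{-k}|R|$. So Lemma~\ref{lem-moments}(c) and~\eqref{eq-frostman} give
\[
\EE U_n\le C\sum_{J,J'}\mu(J)\mu(J')\,\|I(J,J')\|^{-d}\le C\sum_{k\ge0}2^{kd}\,2^{-kd'}\le C .
\]
Take a cover which attains $H_n$. Each $J$ with $\mu(J)>0$ lies in one of its members $K$, and $X_{I(J,J')}\le X_K^*$ whenever $J,J'\subset K$. By the Cauchy--Schwarz inequality,
\[
S_n^2\le\Big(\sum_KX_K^*\Big)\sum_K\frac1{X_K^*}\Big(\sum_{J\subset K}\nu_J\Big)^2\le H_nU_n .
\]
Therefore $1=(\EE S_n)^2\le\EE H_n\,\EE U_n\le C\,\EE H_n$. On the other hand $H_n\le X_R^*$, and $\EE(X_R^*)^p\le C$ by Lemma~\ref{lem-moments}(b). Dominated convergence gives $\EE H(R)\ge1/C$, and H\"older's inequality then gives~\eqref{eq-positive}.

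\emph{Step 2: uniformly positive probability.} Among the dyadic intervals contained in $[x-1/k,x+1/k]$, choose $R_k$ so that $\mu(R_k)/|R_k|^{d'}$ is at least half of its supremum, which is positive and finite. Then $R_k$ satisfies~\eqref{eq-frostman}. The constant $c$ in~\eqref{eq-positive} does not depend on $t$, so by (T1) we can fix $t$ with $\PP[T_x\ge t]\le c/2$. With probability at least $c/2$, we then have $T_x<t$ and $H(R_k)>0$ for infinitely many $k$.

On this event, Lemma~\ref{lem-inside} shows that for large $k$ the interval $R_k$ is regular and $F_t(Q_{R_k})\subset\HH$. By Lemmas~\ref{lem-compare} and~\ref{lem-cover}(ii), $H(R_k)>0$ then forces $\dimH F_t(E\cap R_k)\ge\Phi$. Thus
\begin{equation}\label{eq-uniform}
\PP[\Delta(\mu,x)\ge\Phi]\ge c/2\qquad\text{for every admissible pair }(\mu,x).
\end{equation}

\emph{Step 3: probability one.} Let $A:=\{\Delta(\mu,x)\ge\Phi\}$ and $N_s:=\PP[A\mid\cF_s]$. Every martingale in a Brownian filtration has a continuous version~\cite[Chapter~V, \S3]{ry}, and we take $N$ to be continuous. Let $s$ be rational. On $\{s>T_x\}$ the map $F_s$ determines $\Delta(\mu,x)$, so $N_s=\mathbf 1_A$.

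On $\{s<T_x,\ F_s(x)\ne\infty\}$, the map $F_s$ is real and bi-Lipschitz on an interval around $x$, by (T3). The image of the restriction of $\mu$ to this interval forms an admissible pair with $F_s(x)$. Moreover, $\Delta(\mu,x)$ is the value of $\Delta$ for this pair and the flow restarted at time $s$. So $N_s\ge c/2$ by~\eqref{eq-uniform}.

Since $F_s(x)\to0$ as $s\uparrow T_x$, this last bound holds for all rational $s$ slightly smaller than $T_x$. Continuity of $N$ at $T_x$ now gives $\mathbf 1_A\ge c/2$ a.s., that is, $\PP[A]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Consider first the chordal and radial cases. We identify $f_t^{-1}$ with $F_t$ by~\eqref{eq-reverse}, renaming $t/4$ as $t$ and $\chi(Y)$ as $Y$ in the radial case. The upper bound is Lemma~\ref{lem-upper}. Since $\Phi_\kappa(0)=0$, for the lower bound we may assume that $\dimH Y>0$. Let $0<d<d'<\dimH Y$. By Frostman's lemma~\cite[Theorem~8.8]{mattila}, there is a nonzero measure $\mu$ with compact support $E\subset Y\cap\R$ and $\mu(I)\le|I|^{d'}$ for all intervals $I$.

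Fix three distinct nonzero points of $E$. If $F_t(Y)$ is contained in the curve, then each of these points $x$ has $T_x\le t$, by (T3). By (T2), one of them has $T_x<t$. Lemma~\ref{lem-lower} now shows that a.s.\ on this event $\dimH F_t(Y)\ge\Delta(\mu,x)\ge\Phi_\kappa(d)$. Let $d\uparrow\dimH Y$.

In the whole-plane case, put $G_s:=f_{t-s}\circ f_t^{-1}$ for $s\ge0$. The driving function has Brownian increments, so in the coordinate $\chi(1/\zeta)$ the process $(G_{4s})_{s\ge0}$ is the flow $(F_s)_{s\ge0}$ with $a=1$. We have $f_t^{-1}=f_{t-s}^{-1}\circ G_s$. The map $f_{t-s}^{-1}$ is conformal outside $\overline\DD$, and it sends $\partial\DD$ into $\eta_{t-s}$, which shrinks to $\{0\}$ as $s\to\infty$. Hence, again writing $Y$ for the set in the new coordinate, the dimension we seek equals
\[
\sup_{n\in\mathbb N}\,\dimH\big(F_n(Y)\cap\HH\big).
\]
By Lemma~\ref{lem-upper} this is at most $\Phi_\kappa(\dimH Y)$. With $d$ and $\mu$ as above and any nonzero $x\in E$, it is at least $\Delta(\mu,x)\ge\Phi_\kappa(d)$, by (T1) and Lemmas~\ref{lem-inside} and~\ref{lem-lower}. Let $d\uparrow\dimH Y$.
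\end{proof}

\section{Open questions}

We close with two questions about the reach of the method.
\begin{enumerate}
\item Can it handle $\kappa=4$, a case left open in~\cite{ghm}? Lemma~\ref{lem-bracket} and parts (a) and (c) of Lemma~\ref{lem-moments} remain true. However $\alpha=0$, so we lose both the bound on $X_I^*$ and the H\"older estimate used in Lemma~\ref{lem-cover}.
\item Can it be applied to reverse flows with force points, so as to prove the variant in~\cite[Theorem~1.2]{ghm}? The proof of Lemma~\ref{lem-bracket} does not use the law of the driving function when $a=0$. The new work should lie in the times when the driving function collides with a force point.
\end{enumerate}

\end{document}
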